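\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\lm{\lambda}
\def\gm{\gamma}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\BT{\mathcal{B}}
\def\Fil{\mathrm{Fil}^{0}}

\title{B\"acklund Transformations and Orbit-Preserving Maps\\ for the Kirchhoff Top and Other Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ragnisco and Zullo conjectured that their B\"acklund transformations (BTs) for the Kirchhoff top move each point along its physical orbit. We show that this is false, and that it holds precisely on three explicit families of initial data. Elsewhere the maps contain an additional rotation about the symmetry axis, whose angle is an elliptic integral. Removing the rotation gives an exact, but transcendental, discretization. We then prove that no algebraic remedy exists. An algebraically integrable Hamiltonian system admits a nontrivial algebraic map preserving the orbits on its Liouville tori if and only if its frequency ratios are constant. This excludes such maps, of any degree and whether symplectic or not, for every anisotropic Kirchhoff top, for the Lagrange top and for the periodic Toda lattice with at least three particles.
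\end{abstract}

\noindent\emph{Key words:} Kirchhoff top; B\"acklund transformations; exact discretization; algebraic integrability

\section{Introduction}

The Kirchhoff top describes an axially symmetric solid moving in an ideal fluid. Its impulse $\mathbf p$ and angular momentum $\mathbf J$ have the $e(3)$ brackets
\[
\{J_i,J_j\}=\epsilon_{ijk}J_k,\qquad \{J_i,p_j\}=\epsilon_{ijk}p_k,\qquad \{p_i,p_j\}=0,
\]
with Casimirs $C_1=\mathbf p\cdot\mathbf J$ and $C_2=\frac12|\mathbf p|^2$. The kinetic energy depends on four positive constants:
\[
T=\frac{p_1^2+p_2^2}{2A_1}+\frac{p_3^2}{2A_3}+\frac{J_1^2+J_2^2}{2B_1}+\frac{J_3^2}{2B_3}.
\]
We use the Hamiltonian $H=B_1(T-C_2/A_1)$, which has the same orbits:
\begin{equation}\label{ham}
H=H_1+\frac{\rho}{2}J_3^2,\qquad H_1=\frac12\big(J_1^2+J_2^2+\kappa p_3^2\big),\qquad
\rho=\frac{B_1}{B_3},\qquad \kappa=\frac{B_1}{A_3}-\frac{B_1}{A_1}.
\end{equation}
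Write $X_f=\{f,\cdot\}$, $p^\pm=p_1\pm ip_2$ and $J^\pm=J_1\pm iJ_2$. The flow $\Phi^t$ of $X_H$ conserves $J_3$ and satisfies
\begin{equation}\label{eom}
\dot p^+=i\big(p_3J^+-\rho J_3p^+\big),\qquad \dot J^+=i\big((1-\rho)J_3J^+-\kappa p_3p^+\big),\qquad \dot p_3=p_1J_2-p_2J_1.
\end{equation}
It commutes with the flow $R^\theta$ of $X_{J_3}$, which multiplies $p^+$ and $J^+$ by $e^{-i\theta}$. The \emph{orbit} of a point $x$ is the set $\{\Phi^t(x):t\in\R\}$.

For $\kappa=1$, Ragnisco and Zullo \cite{RZ} constructed explicit BTs preserving the brackets and the integrals, by the method of Kuznetsov and Sklyanin \cite{KS}. They conjectured that, once a parameter is tuned to the body, the iterates of any point lie on its orbit. Zullo extended the construction to a Clebsch system \cite{Z1}. He later showed \cite{Z2} that BTs with the spectrality property are interpolated by a Hamiltonian flow, in agreement with their description as translations on the invariant tori \cite{KV}. That Hamiltonian depends on the step, so its orbits need not be the physical ones. Discretizations that do keep the physical orbits are known for special systems, such as the harmonic oscillator and the Kepler problem \cite{Cies}.

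In Sections \ref{sec:lax} and \ref{sec:bt} we make the interpolating flow explicit for the top. In Section \ref{sec:conj} we disprove the conjecture and find all the initial data for which it is true (Theorem \ref{th:conj}). One may then hope for a better algebraic map, for instance a composition of BTs whose parameters depend on the integrals. Our main result, Theorem \ref{th:main} in Section \ref{sec:alg}, decides when such a map exists, for every algebraically integrable system with compact tori. For the Kirchhoff top it exists only when the body is isotropic (Theorem \ref{th:top}).

\section{The Lax matrix and its flows}\label{sec:lax}

Until the end of Section \ref{sec:conj} we take $\kappa=1$, except in Remark \ref{rem:exact}. The Lax matrix of \cite{RZ} is
\begin{equation}\label{lax}
L(\lm)=\begin{pmatrix}A(\lm)&B(\lm)\\ C(\lm)&-A(\lm)\end{pmatrix}
=\frac1{\sin^2\lm}\begin{pmatrix}p_3+J_3\sin\lm\cos\lm& J^-\sin\lm+p^-\cos\lm\\ J^+\sin\lm+p^+\cos\lm&-p_3-J_3\sin\lm\cos\lm\end{pmatrix}.
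\end{equation}
Among traceless meromorphic matrices, this form is characterized by three properties: the symmetry $L(\lm+\pi)=\sigma_3L(\lm)\sigma_3$, where $\sigma_3=\mathrm{diag}(1,-1)$; poles only on $\pi\Z$, of order at most two; and finite, opposite limits as $\lm\to\pm i\infty$.

The eigenvalues of $L$ are $\pm\gm(\lm)$, with $\gm=\sqrt W/\sin^2\lm$ and
\begin{align}
W(\lm)&=(p_3+J_3\sin\lm\cos\lm)^2+\sum_{k=1}^2(J_k\sin\lm+p_k\cos\lm)^2\label{Wsq}\\
&=2H_1\sin^2\lm+C_1\sin2\lm+2C_2\cos^2\lm+\tfrac14J_3^2\sin^22\lm.\label{Wint}
\end{align}
The second expression gives
\begin{equation}\label{fields}
X_{W(\nu)}=2\sin^2\nu\,\big(X_H+J_3(\cos^2\nu-\rho)X_{J_3}\big),\qquad
X_{\gm(\nu)}=\frac{X_H+J_3(\cos^2\nu-\rho)X_{J_3}}{\sqrt{W(\nu)}}.
\end{equation}
These flows have the Lax form \cite[Section 4]{RZ}
\begin{equation}\label{laxeq}
X_{\gm(\nu)}L(\lm)=[L(\lm),M(\lm,\nu)],
\end{equation}
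where
\[
M(\lm,\nu)=\frac{i}{2\gm(\nu)\sin(\lm-\nu)}\begin{pmatrix}A(\nu)\cos(\lm-\nu)&B(\nu)\\ C(\nu)&-A(\nu)\cos(\lm-\nu)\end{pmatrix}.
\]
By analyticity, \eqref{laxeq} holds for complex $\nu$ as well.

\section{B\"acklund transformations as flows}\label{sec:bt}

Fix $\lm_0\in\R\setminus\pi\Z$ and a real point $x=(\mathbf p,\mathbf J)$ with $W(\lm_0)>0$. For real $\ep$ put $\mu=i\ep/2$ and $\lm_\pm=\lm_0\pm\mu$. We call $\ep$ \emph{admissible} if $W$ has no zero on the segment $[\lm_-,\lm_+]$. On this segment we take the branch of $\sqrt W$ that is positive at $\lm_0$.

Let $K_\pm$ be an eigenvector of $L(\lm_\pm)$ with eigenvalue $\pm\gm(\lm_\pm)$. Since $L(\lm_-)=L(\lm_+)^\dagger$, the two vectors are orthogonal. Let $\Sigma$ be the Hermitian matrix with $\Sigma K_\pm=\pm K_\pm$, and set
\begin{equation}\label{D}
D(\lm)=\sin(\lm-\lm_0)\,I-\sin\mu\begin{pmatrix}\Sigma_{11}\dfrac{\cos(\lm-\lm_0)}{\cos\mu}&\Sigma_{12}\\ \Sigma_{21}&-\Sigma_{11}\dfrac{\cos(\lm-\lm_0)}{\cos\mu}\end{pmatrix}.
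\end{equation}
Up to the factor $\cos\mu$, this is the dressing matrix of \cite{RZ}, whose variables $P$, $Q$ are given by $P=-\Sigma_{12}\sin\mu$ and $PQ=(1-\Sigma_{11})\sin\mu$. We have $D(\lm_\pm)K_\pm=0$ and
\[
\det D(\lm)=\big(1-\Sigma_{11}^2\tanh^2(\ep/2)\big)\sin(\lm-\lm_+)\sin(\lm-\lm_-),
\]
where the first factor is positive. The BT $\tilde x=\BT_\ep(x)$ is defined by $\tilde L=DLD^{-1}$. The next statement is an explicit instance of the principle of \cite{Z2}. We prove it directly.

\begin{theorem}\label{th:flow}
For every admissible $\ep$ and every $m\ge1$ we have $\BT_\ep^m(x)=\Phi^{m\tau}R^{m\Theta}(x)$, where
\begin{equation}\label{tauTheta}
\tau=\int_{-\ep/2}^{\ep/2}\frac{du}{\sqrt{W(\lm_0+iu)}},\qquad
\Theta=J_3\int_{-\ep/2}^{\ep/2}\frac{\cos^2(\lm_0+iu)-\rho}{\sqrt{W(\lm_0+iu)}}\,du.
\end{equation}
\end{theorem}

\begin{proof}
Let $\ep\ne0$. Near $\lm_+$ write $L=\gm\Psi\sigma_3\Psi^{-1}$, with $\Psi(\lm)$ holomorphic, invertible and independent of $\ep$. The first column of $D\Psi$ vanishes at $\lm_+$, where $\det D$ has a simple zero. Hence
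\[
D\Psi=\tilde\Psi\,\mathrm{diag}(\lm-\lm_+,1),
\]
with $\tilde\Psi$ holomorphic and invertible. The same holds at $\lm_-$ with the columns exchanged. In particular $\tilde L=\gm\tilde\Psi\sigma_3\tilde\Psi^{-1}$ is regular at $\lm_\pm$.

Moreover $D(\lm+\pi)=-\sigma_3D(\lm)\sigma_3$, and $D/\sin(\lm-\lm_0)$ tends to $I\pm i\Sigma_{11}\tan\mu\,\sigma_3$ as $\lm\to\pm i\infty$. So $\tilde L$ has the three properties that characterize \eqref{lax}. The point $\tilde x$ is real, because $D(\lm)$ is proportional to a unitary matrix for real $\lm$.

Let $Y$ be the traceless part of $(\partial_\ep D)D^{-1}$. Differentiating the two factorizations, with $\partial_\ep\lm_\pm=\pm i/2$, shows that $Y$ has simple poles at $\lm_\pm$ with residues $-\frac i4\tilde L(\lm_\pm)/\gm(\lm_\pm)$. Therefore
\[
Y(\lm)+\tfrac12\tilde M(\lm,\lm_+)+\tfrac12\tilde M(\lm,\lm_-)
\]
is regular at $\lm_\pm$, where $\tilde M$ is $M$ evaluated at $\tilde x$. This matrix has the same symmetry as $L$, so it is entire and periodic. It has finite, opposite limits at $\pm i\infty$, and by Liouville's theorem it vanishes.

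Now $\partial_\ep\tilde L=[Y,\tilde L]$ and \eqref{laxeq} give
\[
\partial_\ep\tilde x=\tfrac12\big(X_{\gm(\lm_+)}+X_{\gm(\lm_-)}\big)(\tilde x),\qquad \tilde x|_{\ep=0}=x.
\]
By \eqref{fields}, the right-hand side is a combination of the commuting fields $X_H$ and $X_{J_3}$ whose coefficients depend only on $\ep$ and on the integrals. Integration gives the case $m=1$. The general case follows because $\tau$ and $\Theta$ are conserved.
\end{proof}

\begin{remark}\label{rem:exact}
For small $h$, determine $\ep$ from $\tau=h$. Then
\begin{equation}\label{exact}
\Phi^h(x)=R^{-\Theta}\BT_\ep(x),
\end{equation}
which discretizes the top exactly, including the time parametrization. The restriction $\kappa=1$ can be dropped here. In \eqref{lax}, \eqref{Wsq}, \eqref{D} and \eqref{tauTheta}, replace the functions $\sin z$ and $\cos z$ by $\sin(\sqrt\kappa z)/\sqrt\kappa$ and $\cos(\sqrt\kappa z)$. For $\kappa>0$, multiplying $\mathbf p$, $\lm$, $\lm_0$ and $\ep$ by $\sqrt\kappa$ reduces the statement to Theorem \ref{th:flow}. The Taylor coefficients in $\ep$ of both sides are analytic on the connected set $\{(\kappa,x):\kappa<\pi^2/\lm_0^2,\ W(\lm_0)>0\}$. Hence \eqref{exact} also holds for $\kappa\le0$.
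\end{remark}

\section{Discrete and continuous orbits}\label{sec:conj}

The tuning of \cite{RZ} is $\cos^2\lm_0=\rho$, with $0<\rho<1$. It cancels the term of $\Theta$ that is linear in $\ep$. The conjecture of \cite[Section 4]{RZ} states that the iterates of $\BT_\ep$ are then interpolated by the physical flow, after a change of the step that may depend on the integrals. However, expanding \eqref{tauTheta} with the help of \eqref{Wint} gives
\begin{equation}\label{cubic}
\Theta=J_3\,\frac{2\rho C_2-2(1-\rho)H_1-\rho(1-\rho)(2\rho-1)J_3^2}{12\,W(\lm_0)^{3/2}}\,\ep^3+O(\ep^5).
\end{equation}
So a rotation generally remains. The complete answer is the following.

\begin{theorem}\label{th:conj}
Let $\cos^2\lm_0=\rho\in(0,1)$ and $W(\lm_0)>0$. All the iterates $\BT^m_\ep(x)$ lie on the orbit of $x$, for every admissible $\ep$, in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $J_3=0$;
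\item[\rm(ii)] $x$ is a relative equilibrium, that is, $X_H$ and $X_{J_3}$ are linearly dependent at $x$;
\item[\rm(iii)] $B_3=2B_1$ and $J_1^2+J_2^2=p_1^2+p_2^2$.
\end{enumerate}
In every other case, for all but countably many admissible $\ep$, no iterate $\BT_\ep^m(x)$ with $m\geq1$ lies on the orbit of $x$.
\end{theorem}

\begin{proof}
In case (i) we have $\Theta=0$. Assume from now on that $J_3\neq0$. Then $\Theta$ vanishes identically in $\ep$ if and only if its integrand is odd in $u$. Since $\cos^2\lm-\rho=-\sin(\lm+\lm_0)\sin(\lm-\lm_0)$ and $\sin2\lm_0\ne0$, this is equivalent to
\begin{equation}\label{parity}
\sin^2(2\lm_0+s)\,W(\lm_0-s)=\sin^2(2\lm_0-s)\,W(\lm_0+s)\qquad\text{for all }s\in\C.
\end{equation}
If $\rho=1/2$, the two squared sines coincide, and \eqref{Wint} gives
\[
W(\lm_0+s)-W(\lm_0-s)=2(H_1-C_2)\sin2\lm_0\sin2s.
\]
So for $\rho=1/2$, condition \eqref{parity} is equivalent to $H_1=C_2$. This proves case (iii).

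Consider case (ii). If $X_{J_3}(x)=0$, both flows fix $x$. If $X_H(x)$ is a nonzero multiple of $X_{J_3}(x)$, the orbit is the whole circle $\{R^\theta x\}$, which contains the iterates. It remains to treat $X_H(x)=0$ with $(p^+,J^+)\neq(0,0)$. Then \eqref{eom} yields
\[
p_3=\pm J_3\sin\lm_0\cos\lm_0,\qquad J^+=\pm p^+\cot\lm_0.
\]
The lower sign gives $W(\lm_0)=0$ and is excluded. With the upper sign, \eqref{Wsq} becomes
\[
W(\lm)=\sin^2(\lm+\lm_0)\Big(J_3^2\cos^2(\lm-\lm_0)+\frac{|p^+|^2}{\sin^2\lm_0}\Big),
\]
which satisfies \eqref{parity}.

Finally, suppose that none of (i)--(iii) holds. Then $W(-\lm_0)\ne0$ at $x$. Otherwise the sum of squares $W(-\lm_0)$ would have a critical point at $x$, and \eqref{fields} would give $X_H(x)=0$. If \eqref{parity} held, the choice $s=-2\lm_0$ would therefore give $\sin4\lm_0=0$. This means $\rho=1/2$, and we would be in case (iii). Hence $\Theta$ is a nonconstant analytic function of $\ep$.

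Since the two fields are independent at $x$, the group $\{(t,\theta):\Phi^tR^\theta x=x\}$ is discrete. If $\BT^m_\ep(x)$ lies on the orbit, then $m\Theta$ belongs to the projection of this group on the $\theta$-axis, which is countable. This can happen only for countably many $\ep$.
\end{proof}

The two examples solved in \cite{RZ} belong to cases (i) and (ii). For the data of the figures in \cite{RZ}, the leading term of \eqref{cubic} is about $10^{-5}$ radians per step, which explains why no discrepancy was seen there.

\section{Algebraic maps that preserve the orbits}\label{sec:alg}

We call a map \emph{algebraic} if it is real analytic on a connected open set and its components are algebraic functions, with arbitrary real coefficients. For a fixed step, this class contains the BTs, the Runge--Kutta and Kahan maps of polynomial vector fields, and their compositions. The parameters may themselves be algebraic functions of the point. We ask when a map of this class can preserve the orbits.

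Let $\mathcal M$ be a smooth real algebraic variety of dimension $2n$ with an algebraic symplectic form. Let $F=(F_1,\dots,F_n)$ be independent regular functions in involution, and let $\Phi^t$ be the flow of $H=F_1$. We call the system \emph{algebraically integrable} (cf.\ \cite{AMV}) if there are:
\begin{itemize}
\item a smooth irreducible complex variety $S$ with an \'etale map $S\to\C^n$;
\item a family $G\to S$ of semi-abelian varieties, that is, an extension of an abelian scheme by $(\C^*)^k$;
\item a birational map $\iota$ over $S$ from $\mathcal M_\C\times_{\C^n}S$ to $G$, which carries the fields $X_{F_j}$ to translation-invariant fields.
\end{itemize}
To \emph{refine} $S$ is to replace it by a connected finite \'etale cover of a dense Zariski open subset.

Let $\mathcal T\to U$ be a family of Liouville tori, that is, of compact connected regular components of the real level sets, over a ball $U\subset\R^n$. We say that the \emph{frequency ratios are constant} if the frequency vector $\omega$ of $H$ has the same direction on all these tori.

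\begin{theorem}\label{th:main}
For an algebraically integrable system and a family $\mathcal T\to U$ of Liouville tori, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] There is an algebraic map $\varphi\neq\mathrm{id}$ from a connected open subset of $\mathcal T$ to $\mathcal M$ such that $\varphi(x)$ lies on the orbit of $x$ for all $x$ in a set of positive measure.
\item[\rm(b)] The frequency ratios are constant.
\item[\rm(c)] Over some smaller ball there is a real analytic function $t(h,H)$, with $t(0,H)=0$ and $\partial_ht(0,H)\ne0$, such that $x\mapsto\Phi^{t(h,H(x))}(x)$ is algebraic for every small $h$.
\end{enumerate}
\end{theorem}

The maps in (c) are flows of functions of $H$, so they are symplectic and preserve all the integrals. In (a) nothing of this kind is assumed. Clearly (c) implies (a).

The proof that (a) implies (b) uses the monodromy of the logarithm of a section of $G$, a classical tool in functional transcendence \cite{Andre,BP}. The closest statements we know say that a rational section with a single-valued logarithm is constant \cite[Section 3]{CNZ}. Here only the direction of the logarithm is prescribed. The proof that (b) implies (c) also needs the symplectic structure.

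\subsection{Periods and monodromy}

After refining $S$, we identify $\operatorname{Lie}G_s$ with $T_s^*S$ by $X_{F_j}\leftrightarrow dF_j$. The kernels of the exponential maps form a local system $\Lambda$ of lattices. It contains the trivial system $\Lambda^{\rm t}$ of periods of $(\C^*)^k$, and we put $\Lambda^{\rm ab}=\Lambda/\Lambda^{\rm t}$. Let $\xi\colon\Lambda_\C\to T^*S$ be the natural map. It is injective on each fibre of $\Lambda_\R$, because the periods are discrete.

For a flat local section $y$, the one-form $\xi(y)$ is closed. Indeed, the time-one flow attached to a one-form $\beta$ on $S$ changes the symplectic form by $\pm d\beta$, and for a period this flow is the identity.

We may shrink $U$ and regard it as a subset of $S$; by analyticity this does not affect (b). Near a generic point of $\mathcal T$, the map $\iota$ turns the joint flow into translations. By analytic continuation along the flows, $\iota$ extends to an analytic embedding of $\mathcal T$ in $G$ with the same property, and this embedding is still algebraic. In particular, the periods of the real tori form a sublattice $\Lambda^+\subset\Lambda|_U$ of rank $n$. The frequency vector $\omega(s)\in\Lambda^+_\R$ is determined by $\xi(\omega(s))=dH$.

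We use four known facts.
\begin{enumerate}
\item[(P1)] Let $\sigma$ be a regular section of $G$. The pairs $(w,m)\in\operatorname{Lie}G_s\times\Z$ with $\exp w=m\sigma(s)$ form a local system $V\supset\Lambda$, to which $\xi$ extends by $\xi(w,m)=w$. It underlies an admissible, graded-polarizable variation of mixed Hodge structure. Its pieces of weight $-2$, $-1$, $0$ are $\Lambda^{\rm t}$, $\Lambda^{\rm ab}$, $\Z$, and the only nontrivial step of its Hodge filtration is $\Fil=\ker\xi$. Hodge substructures of $\Lambda_s$ correspond to semi-abelian subvarieties of $G_s$, which they determine. See \cite[10.1]{D3}, \cite{Andre}, and also \cite{Bertolin}.
\item[(P2)] (Theorem of the fixed part \cite[Proposition 4.19]{SZ}.) Over any smooth connected algebraic subvariety of $S$, the monodromy-invariant vectors of $V$, or of $\Lambda$, form a mixed Hodge substructure whose Hodge filtration is constant.
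\item[(P3)] The local system $\Lambda^{\rm ab}_\C$ is semisimple, and its subsystems of rank one have finite monodromy \cite[4.2.6, 4.2.8]{D2}.
\item[(P4)] (Rigidity.) Algebraic subgroups and homomorphisms of semi-abelian varieties are defined over the algebraic closure of a field of definition. Hence a subgroup of a very general fibre $G_s$, or a homomorphism to that fibre from a fixed semi-abelian variety, extends to an algebraic family after refining $S$.
\end{enumerate}

We write $\Lambda^0$ and $V^0$ for the invariant parts over $S$. The central object is the space of real combinations of periods that are everywhere parallel to the flow:
\[
N=\{y\text{ a flat local section of }\Lambda_\R:\ \xi(y)\wedge dH\equiv0\}.
\]
By analytic continuation, $N$ is a local subsystem of $\Lambda_\R$. Its rank is at most two, since $\xi$ embeds it in the complex line $\C\,dH$. For $y\in N$, closedness gives locally
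\begin{equation}\label{ty}
\xi(y)=t_y(H)\,dH.
\end{equation}
Condition (b) holds if and only if $N\cap\Lambda^+_\R\neq0$, and then $\omega=y/t_y$ for any nonzero $y$ in this intersection. Here we use that a holomorphic function vanishing on $U$ vanishes identically.

After refining $S$, we may assume that $H$ factors through a topologically locally trivial fibration of $S$ over a curve, with smooth connected fibres. We call these fibres the energy levels. Let $\Lambda^H\subset\Lambda$ be the subsystem of vectors invariant under the monodromy of the energy levels. By (P2) it is a mixed Hodge substructure, and $\Fil\Lambda^H$ depends locally on $H$ alone. For $y\in N$, formula \eqref{ty} shows that $\xi(y)$ returns to its value along any loop in an energy level. So does $y$, by the injectivity of $\xi$. Hence
\begin{equation}\label{NH}
N\subset\Lambda^H_\R.
\end{equation}

\subsection{Proof of the criterion}

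\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
By analyticity $F\circ\varphi=F$, and by connectedness $\varphi$ keeps each point on its own torus. Locally $\varphi$ is therefore the translation by an analytic covector $u(x)$, defined modulo the real periods. On a set of positive measure, one of the countably many determinations of $u$ is parallel to $dH$. So some determination satisfies $u=t(x)\,dH$ on an open set, and $t\not\equiv0$ because $\varphi\neq\mathrm{id}$.

Choose an algebraic local section $x(s)$ of $F$ through a point where $t\neq0$. Then
\[
\sigma(s)=\iota\big(\varphi(x(s))\big)-\iota\big(x(s)\big)=\exp u(x(s))
\]
is algebraic. After refining $S$, it is a regular section of $G$. The pair $\hat u=(u,1)$ is a flat local section of the system $V$ of (P1), and $\xi(\hat u)\wedge dH\equiv0$. This identity persists under analytic continuation. Thus monodromy changes $\hat u$ only by elements of $N\cap\Lambda$.

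If $N\cap\Lambda$ has rank two, then $\xi(N)=\C\,dH$. So $\omega(s)$ belongs to the fibre of $N$, and (b) holds.

Otherwise there is an invariant section $e\in V^0$ with $\xi(e)=a\,dH$ and $a\not\equiv0$. If $N\cap\Lambda=0$, we take $e=\hat u$. If $N\cap\Lambda$ has rank one, we take its generator, which is invariant on a cover of degree at most two. The weight zero piece has Hodge type $(0,0)$, so $V_\C^0=\Fil V^0+\Lambda^0_\C$. Both summands are constant by (P2). Hence there is a flat section $e'$ of $\Lambda^0_\C$ with $\xi(e')=a\,dH$.

Take $s_0\in U$ with $a(s_0)\ne0$, and let $y$ be the flat section of $\Lambda_\R^+$ equal to $\omega(s_0)$ at $s_0$. At that point, $y-e'/a(s_0)$ lies in $\Fil\Lambda$. So the class of $y$ in $(\Lambda/\Lambda^0)_\C$ is real and lies in $\Fil$. A mixed Hodge structure with negative weights has no nonzero vector of this kind. Thus $y\in\Lambda^0_\R$. Since $\Fil\Lambda^0$ is constant, $y-e'/a(s_0)$ lies in it at every point. Therefore $\xi(y)$ is everywhere parallel to $dH$, and $y\in N\cap\Lambda^+_\R$.
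\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}]
Fix a nonzero $y\in N\cap\Lambda^+_\R$. There are two cases.

\emph{The monodromy of $N$ is finite.} After refining $S$ we have $y\in\Lambda^0_\R$. By (P1) and (P2), $\Lambda^0$ is the lattice of a fixed semi-abelian variety $G^0$ contained in every $G_s$. By (P4) we may assume that the inclusion is algebraic in $s$. For each real $h$, the point $\exp(h\xi(y))$ is a constant point of $G^0$, and so it is an algebraic section of $G$. Translation by this section is algebraic. This gives (c) with $t=h\,t_y(H)$.

\emph{The monodromy of $N$ is infinite.} We show that $N$ is defined over $\Q$. If $N$ met $\Lambda^{\rm t}_\R$ nontrivially, the flow would be tangent to $(\C^*)^k$. Then $N$ would be contained in $\Lambda^{\rm t}_\R$ and would have trivial monodromy. So $N$ maps isomorphically onto its image $N'\subset\Lambda^{\rm ab}_\R$. By (P3), $N_\C$ is irreducible of rank two. In particular $\xi(N)=\C\,dH$, so $N'$ is a real Hodge substructure. The polarization is nondegenerate on it, and its monodromy lies in $SL_2(\R)$. This monodromy is not unitary, because the compact subgroups of $SL_2(\R)$ are abelian.

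Let $\Lambda'$ be the image of $\Lambda^H$ in $\Lambda^{\rm ab}$, and write $\Lambda'_\C=N'_\C\oplus\mathcal Q$, orthogonally for the polarization. The bundle $\Fil\Lambda^H$ is locally spanned by sections $f=\sum_jf_j(H)y_j$, where the $y_j$ form a flat basis of $\Lambda^H$. Since $\xi(f)=0$ and the forms $\xi(y_j)$ are closed,
\[
0=d\,\xi(f)=dH\wedge\xi\Big(\frac{df}{dH}\Big).
\]
By \eqref{NH}, it follows that $df/dH\in\Fil\Lambda^H+N_\C$. Projecting to $\mathcal Q$, we see that $\Fil\mathcal Q$ is flat. Hence
\begin{equation}\label{split}
\mathcal Q=\Fil\mathcal Q\oplus\overline{\Fil\mathcal Q}
\end{equation}
is a decomposition of local systems. The polarization gives a definite Hermitian form on each summand, so $\mathcal Q$ is unitary. Consequently $N_\C$ occurs in $\Lambda'_\C$ with multiplicity one.

Let $\alpha$ be a field automorphism of $\C$, acting on the coefficients of $\Lambda^H\otimes\C$. Then $\alpha(N_\C)$ is an irreducible subsystem of rank two with trivial determinant, and it also occurs in $\Lambda'_\C$ with multiplicity one. Suppose that it occurs in $\mathcal Q$. Its monodromy then lies in a conjugate of $SU(2)$, so it is isomorphic to its complex conjugate. It would therefore occur in both summands of \eqref{split}, which contradicts multiplicity one.

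Hence $\alpha(N_\C)\subset N_\C\oplus\Lambda^{\rm t}_\C$. By irreducibility, its projection to the trivial system $\Lambda^{\rm t}_\C$ is zero. So $\alpha(N_\C)=N_\C$ for every $\alpha$, and $N$ is defined over $\Q$.

Thus $N\cap\Lambda$ has rank two, and $\exp(\C\,dH)$ is an elliptic curve in $G_s$. By (P4), these curves form an algebraic family after refining $S$. The periods of $dt$ on them are the numbers $t_v(H)$ with $v\in N\cap\Lambda$. Over $U$ they form the period lattice of a meromorphic solution that is real for real $t$, so this lattice is invariant under conjugation. Let $\wp(t;H)$ be its Weierstrass function. It is a rational function on the family, being determined by the origin and by the form $dt$. The equation $\wp(t;H)=h^{-2}$ has a real analytic solution $t=h+O(h^5)$. For each small $h$, this solution defines an algebraic section $\exp(t\,dH)$ of $G$. This proves (c).
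\end{proof}

The following test avoids computing the frequencies.

\begin{corollary}\label{cor:test}
Suppose that $G$ has a homomorphism onto a family $E$ of elliptic curves on which the flow is nontrivial. Let $dt$ be the differential on $E$ dual to the flow. If the conditions of Theorem {\rm\ref{th:main}} hold, then the Weierstrass invariants $g_2$, $g_3$ of $(E,dt)$ are locally functions of $H$ alone.
\end{corollary}

\begin{proof}
Take a nonzero $y\in N\cap\Lambda_\R^+$. Its image $y_E\in H_1(E,\R)$ satisfies $\int_{y_E}dt=t_y(H)\ne0$. By \eqref{NH}, the image of $\Lambda^H_\Q$ is a nonzero Hodge substructure of $H_1(E,\Q)$, and hence all of it. Morphisms of mixed Hodge structures are strict, so the line $\Fil H_1(E,\C)$ depends only on $H$. The period functional $\int dt$ vanishes on this line and equals $t_y(H)$ on $y_E$. So all the periods of $dt$ depend only on $H$.
\end{proof}

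\subsection{Applying the criterion: the top and other examples}

\begin{theorem}\label{th:top}
Consider a Kirchhoff top with $(A_1,B_1)\ne(A_3,B_3)$. Let $\varphi\neq\mathrm{id}$ be an algebraic map defined on a connected open subset of $\R^6$, or of any symplectic leaf with $C_2>0$. Then, for almost every $x$, the point $\varphi(x)$ does not lie on the orbit of $x$.
\end{theorem}

\begin{proof}
Suppose that $\varphi(x)$ lies on the orbit of $x$ on a set of positive measure. Then $\varphi$ preserves the Casimirs, by analyticity. Its fixed points form a null set, so Fubini's theorem reduces the case of $\R^6$ to that of a leaf. On a leaf, the level sets of $F=(H,J_3)$ are compact, and almost every point lies on a Liouville torus. By Appendix \ref{app}, the system is algebraically integrable. So it suffices to show that condition (b) fails on every family of tori.

If $\kappa=0$, then $\rho\ne1$ and $H=\frac12|\mathbf J|^2+\frac12(\rho-1)J_3^2$. The functions $|\mathbf J|$ and $J_3$ are independent action variables. The frequencies are $|\mathbf J|$ and $(\rho-1)J_3$, and their ratio is not constant.

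If $\kappa\ne0$, Corollary \ref{cor:test} applies to the curve $w^2=f(z)$ of \eqref{curve}, with $dt=dz/w$. For $f=\sum_{j=0}^4a_jz^j$, the classical formula \cite[\S20.6]{WW} reads $12g_2=a_2^2-3a_1a_3+12a_0a_4$. Here it gives
\[
12g_2=\big(2H+2\kappa C_2+(1-\rho)J_3^2\big)^2+12\kappa\big(2C_2(2H-\rho J_3^2)-C_1^2\big).
\]
Suppose that this is independent of $J_3$. The coefficient of $J_3^4$ forces $\rho=1$. The coefficient of $J_3^2$ is then $-24\kappa C_2\neq0$, a contradiction.
\end{proof}

The hypothesis is sharp: for an isotropic body, rotating $\mathbf p$ about $\mathbf J$ through a fixed angle is an algebraic map that preserves the orbits. For every other body, the transcendental functions in \eqref{exact} cannot be avoided.

\begin{example}
The Lagrange top is obtained from \eqref{ham} by taking $\kappa=0$ and adding $\chi p_3$ to $H$, with $\chi\ne0$. It is also covered by Appendix \ref{app}, and now
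\[
12g_2=\big(2H+(1-\rho)J_3^2\big)^2-12\chi(C_1J_3-2\chi C_2).
\]
This depends on $J_3$ unless $\rho=1$ and $C_1=0$. In that case, the only coefficient of $f$ that depends on $J_3$ is $a_0=2C_2(2H-J_3^2)$. Then $432g_3=9a_1a_2a_3-27a_0a_3^2-2a_2^3$ depends on $J_3$, since $a_3=2\chi$. So the conclusion of Theorem \ref{th:top} holds for every Lagrange top, and in particular for the spherical pendulum.
\end{example}

\begin{example}
If the frequency ratios are constant, the frequency map has rank at most one. So for $n\ge2$, Kolmogorov's nondegeneracy condition excludes (a). The periodic Toda lattice is algebraically integrable in the variables $p_j$ and $e^{q_j-q_{j+1}}$ \cite{AMV}, and it satisfies Kolmogorov's condition almost everywhere \cite{HK}. Hence, with three or more particles, no algebraic map other than the identity preserves its orbits. This applies to all nontrivial compositions of the real BTs of \cite{Z2}, even with parameters depending algebraically on the state.
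\end{example}

\appendix
\section{Complex level sets of the continuous model}\label{app}

We verify algebraic integrability on a leaf with $C_2>0$, for the Hamiltonian \eqref{ham} with an added term $\chi p_3$. The Kirchhoff top has $\chi=0$. For the Lagrange top, the description of the level sets by extensions of elliptic curves by $\C^*$ is due to Gavrilov and Zhivkov \cite{GZ}.

Put $z=p_3$ and $w=\dot z=p_1J_2-p_2J_1$. On a complex level set,
\[
p^+p^-=2C_2-z^2,\qquad J^+J^-=2H-\rho J_3^2-\kappa z^2-2\chi z,\qquad J^\pm p^\mp=C_1-J_3z\pm iw.
\]
So the coordinates $(z,w,p^+)$ identify the generic level set birationally with $E\times\C^*$, where $E$ is the smooth complete curve defined by
\begin{equation}\label{curve}
w^2=f(z)=(2C_2-z^2)\big(2H-\rho J_3^2-\kappa z^2-2\chi z\big)-(C_1-J_3z)^2.
\end{equation}
The roots of $f$ are simple for large $H$, and therefore generically.

If $\kappa=\chi=0$, adjoin $|\mathbf J|$ to the base. The flows of $|\mathbf J|$ and $J_3$ are rotations of period $2\pi$. They extend to an algebraic action of $(\C^*)^2$, which is free at a generic point. The generic level set is an irreducible surface, so it has a dense orbit, and $G_s=(\C^*)^2$.

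Otherwise $E$ has genus one. The equation for $p^+$ in \eqref{eom} is unchanged by the added term, and it reads $dp^+/p^+=\eta$ along the flow, where
\[
\eta=\Big(\frac{iz\,(C_1-J_3z+iw)}{2C_2-z^2}-i\rho J_3\Big)\frac{dz}{w}.
\]
Over each of the values $z=\pm\sqrt{2C_2}$, this form has a simple pole with residue $1$ at the point where $iw=C_1-J_3z$, and it is regular at the other point. At infinity, $\eta-dz/z$ is regular. Thus $\eta$ has only simple poles, and its residues define an integral divisor $\Delta$ of degree zero.

Let $G_s$ be the $\C^*$-bundle over $E$ whose local fibre coordinates are the quotients of $p^+$ by local equations of $\Delta$. It is the complement of the zero section in a line bundle of degree zero. After the choice of an origin, it is therefore an extension of $E$ by $\C^*$ \cite[Chapter VII, no.\ 16]{Serre}.

The form $dp^+/p^+-\eta$ is regular and $\C^*$-invariant on $G_s$. It differs from a translation-invariant form by the pull-back of a holomorphic form on $E$, so it is itself translation-invariant. The invariant forms $dz/w$ and $i(dp^+/p^+-\eta)$ are dual to $X_H$ and $X_{J_3}$. Hence these fields are invariant too. The construction is algebraic in $(H,J_3)$, and after refining the base we can choose the origin as a section. This gives the required family $G\to S$, together with its homomorphism onto $E$.

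\end{document}
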